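# The origin of the Omori exponent p = 1 in a spring-block model with structural relaxation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Spring-block models with structural relaxation produce aftershocks, but their Omori exponent has only been fitted to simulations or estimated heuristically. We prove that in the two-dimensional model of Jagla and Kolton, at weak elastic coupling, the aftershocks of a large prescribed crack-like rupture decay with exponent exactly $p=1$. All generations of secondary triggering are included, and the exponent does not depend on the order of the relaxation operator. We also obtain the amplitude of the law, the spatial distribution of the aftershocks and their total number.

## I. INTRODUCTION

The rate of aftershocks decays with the time from the main shock as $(t+c)^{-p}$, with $p$ close to 1 [1]. The best known derivations of this value start from a friction law that already contains a logarithm, acting either on nucleation [2] or on afterslip [3,4].

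Jagla and Kolton [5] proposed a different origin. They added a linear relaxation of the contacts to a spring-block model with random thresholds. Their simulations showed a Gutenberg-Richter law, velocity weakening, and aftershocks that could be fitted with $p\simeq1$. Later work left the status of this exponent unclear. A related automaton gives $p\simeq1.1$ or $1.25$, depending on the relaxation operator [6]. Viscoelastic interfaces [7] with wave-vector dependent relaxation give $p\simeq2$ or $1.4$ [8].

The closest theory is that of Jagla [8]. It counts primary aftershocks through the running maximum of the relaxing stress, an idea that we also use. For self-affine slip of roughness $\zeta$ it estimates $p=(4-\zeta)/2$ or $(6-\zeta)/4$, for Laplacian or bi-Laplacian relaxation. The interaction between aftershocks is treated there only qualitatively and numerically. Recent analytical results on related models concern stick-slip in mean field [9].

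We consider instead the load that a large rupture leaves on its rim. For the interacting two-dimensional model at weak coupling, we prove that this load produces:

1. an Omori law with $p=1$ exactly, for relaxation operators of every even order, with a magnitude distribution independent of time and of the main shock;
2. an aftershock density that decays as the inverse distance to the rim, behind a migrating front;
3. a productivity fixed by the total force released by the rupture, whatever its shape.

To our knowledge this is the first proof of Omori's law in an interacting spring-block model whose rules contain no logarithm or power law.

Diffusion as a source of aftershocks is an old idea [10,11]. In particular, pressure diffusion over fixed, non-interacting thresholds is known to give Omori-like decay after fluid injection [12]. The logarithm found below is related to the non-integrability of maximal functions [13], and Sec. IV borrows the counting of greedy lattice animals [14].

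## II. MODEL

Each site $x\in\mathbb Z^2$ carries a block at position $u_x$, attached to a pinning center at $v_x$ by a spring of unit stiffness. The restoring force is $f_x=u_x-v_x$. Neighboring blocks are joined by springs of stiffness $\varepsilon\le1$ ($k_0$ in Ref. [5]). We take the limit of a soft driving spring ($k_1\to0$ in Ref. [5]), which applies a constant stress $\sigma$. With $L=-\nabla^2$ the lattice Laplacian, equilibrium reads $f=\sigma-\varepsilon Lu$, or

$$f=\sigma-Kv,\qquad K=\varepsilon L(1+\varepsilon L)^{-1}.\tag{1}$$

The pinning centers relax according to $\partial_tv=RL^{z/2-1}(f-\sigma)$, where $z\ge2$ is even. The model of Ref. [5] is the case $z=4$. Measuring time in units of $1/(R\varepsilon)$,

$$\partial_tv=-Gv,\qquad G=L^{z/2}(1+\varepsilon L)^{-1}.\tag{2}$$

Each contact has a threshold $\theta_x$. When $f_x\ge\theta_x$ the contact breaks, and $v_x$ is reset to $u_x+\delta$, with $\delta$ uniform in $[-1,1]$. This is a *slip* of size $s=f_x+\delta$. The new contact receives an independent threshold, uniform in $[1-\kappa,\theta_+]$, where $\theta_+=1+\kappa$.

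Equilibrium is restored after each slip. If several sites are unstable, the lexicographically first one slips. An *event* is the set of slips at one instant, and its epicenter is the site of the first of them. Its moment $\sum_x\Delta u_x$ is the sum of its slip sizes.

Initially the fault is relaxed, with $v=0$. The thresholds are independent and conditioned on stability, so they are uniform in $(\sigma,\theta_+]$, with density $h=1/(\theta_+-\sigma)$.

At $t=0$ we impose a main shock of linear size $\ell$, by shifting $v$ by

$$D(x)=(\ell/\varepsilon)\,U(x/\ell).$$

Here $U\not\equiv0$ is smooth on the closure of a smooth bounded domain $\Omega$, and vanishes on $\partial\Omega$ and outside. We assume $\Delta U\le0$ in $\Omega$, so that the stress drops on the rupture. The circular crack, $U\propto(1-x_1^2-x_2^2)_+$, is an example. The force released by the rupture, its mean stress drop times its area, is

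$$Q=-\ell\int_\Omega\Delta U=\ell\oint_{\partial\Omega}|\nabla U|.\tag{3}$$

Slips triggered at $t=0$ are regarded as part of the main shock.

### A. Results

Fix $m\in[-\infty,\infty)$ and count only events of moment larger than $m$. Let $N(I)$ be their number in a time interval $I$. Let $n_x(t)$ be their number in $(0,t]$ with epicenter $x$.

The *elementary cluster* is the process with no main shock in which the origin has initial threshold $\sigma$, and so slips at $t=0$. Let $n_x^*$ count its events with epicenter $x$, the first event included, and put $\chi(m)=\sum_x\mathbb E\,n_x^*$. Clearly $\chi(-\infty)\ge1$.

We write $d(x)$ for the distance to the rim $\ell\,\partial\Omega$, and $\Lambda=\Lambda(t)=(1+t)^{1/z}$ for the relaxation length. Finally, define

$$F(\xi)=\frac1\pi\int_0^\infty e^{-k^z}\cos k\xi\,dk,\qquad g(\xi)=\sup_{\xi'\ge\xi}\xi'F(\xi'),\qquad\mu=g(0).$$

The function $g$ is continuous and decreases to zero. For $z=2$, $\mu=(2\pi e)^{-1/2}$. For $z=4$, $\mu\simeq0.29$.

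**Theorem.** *Let $0<\kappa<1$ and $1-\kappa<\sigma\le1$. There are $\varepsilon_0,q_0>0$, depending only on $\kappa,\sigma,z$, such that the following holds for $0<\varepsilon\le\varepsilon_0$ and $\max|\nabla U|\le q_0$. The number $\chi(m)$ is finite. Put $A=2\mu h\chi(m)/z$, and let $t\to\infty$ with $\Lambda/\ell\to0$.*

*(a) For every $\lambda>1$,*

$$\mathbb E\,N(t,\lambda t]/Q\to A\ln\lambda.\tag{4}$$

*(b) If $d(x)/\Lambda\to\xi\in(0,\infty)$, and the rim point nearest to $x$, divided by $\ell$, tends to $\zeta\in\partial\Omega$, then*

$$d(x)\,\mathbb E\,n_x(t)\to h\chi(m)\,|\nabla U(\zeta)|\,g(\xi).\tag{5}$$

*(c) $\mathbb E\,N(0,t]=(A+o(1))\,Q\ln t$. Moreover, as $\ell\to\infty$, the whole sequence contains $\mathbb E\,N(0,\infty)=(zA+o(1))\,Q\ln\ell$ events.*

Equation (4) says that the rate is $AQ/t$ on every time window of fixed logarithmic width.

The mechanism is the following. The force $Q$ is initially carried by the rim, and relaxation spreads it over a band of width $\Lambda$. A site at distance $d$ feels a largest overload of order $1/d$, reached when $\Lambda\sim d$. It therefore breaks with probability of order $1/d$, and the sum over $d\lesssim\Lambda$ is logarithmic.

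The difficulty is that each slip perturbs its surroundings by much more than $1/d$. Slips can also be repeated or go backward, so the dynamics has no monotonicity. Sections IV and V deal with these effects.

## III. STRESS IN THE ABSENCE OF AFTERSHOCKS

From now on $|x|$ is the $\ell^1$ norm, $*$ is spatial convolution, and $C,c$ are positive constants independent of $t$ and $\ell$.

Let $P(x,t)$ be the kernel of $(1+\varepsilon L)^{-1}e^{-tG}$, and put $\Gamma=\varepsilon LP$. Then $\sum_xP=1$ and $\sum_x\Gamma=0$. If slips of sizes $s_i$ occur at $(x_i,t_i)$,

$$f_x(t)=\sigma+\Phi(x,t)-\sum_{t_i\le t}s_i\Gamma(x-x_i,t-t_i),\qquad\Phi=-\Gamma*D.\tag{6}$$

For every $n$, uniformly in $\varepsilon\le1$,

$$|P|\le C_n\Lambda^{-2}(1+|x|/\Lambda)^{-n},\qquad|\Gamma|\le C_n\varepsilon\Lambda^{-4}(1+|x|/\Lambda)^{-n}.\tag{7}$$

To see this, note that $P$ has the smooth periodic symbol $(1+\varepsilon\omega)^{-1}\exp[-t\omega^{z/2}/(1+\varepsilon\omega)]$, where $\omega=4-2\cos k_1-2\cos k_2$ is comparable to $|k|^2$. In the variable $k'=\Lambda k$, every derivative of this symbol, and of its product with $\Lambda^2\omega$, is bounded by $Ce^{-c|k'|^z}$. Integrating by parts $n$ times gives Eq. (7).

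In particular, with $w(x)=C_4(1+|x|)^{-4}$,

$$|\Gamma(x,t)|\le\varepsilon w(x),\qquad\sum_x\sup_{t'\ge t}|\Gamma(x,t')|\le C\Lambda(t)^{-2}.\tag{8}$$

We will often use $w*w\le Cw$ and $\sum_{|x|>r}w\le Cr^{-2}$.

Since $\sum\Gamma=0$, we have $\Phi(x,t)=-\sum_y\Gamma(y,t)[D(x-y)-D(x)]$. Hence

$$|\Phi|\le C\max|\nabla U|/\Lambda,\tag{9}$$

with $C$ depending only on $z$. Since $\sum|D|\le C\ell^3/\varepsilon$, we also have, for some $C_1$,

$$|\Phi|\le C\ell^3(\ell+|x|)^{-4}\quad\text{if }\Lambda\ge\ell\text{ or }|x|\ge C_1\ell.\tag{10}$$

For $\Lambda\le\ell$, write $\Phi=P*\rho$ with $\rho=-\varepsilon LD$. On the sites with $d\le2$, $\rho$ is bounded, and a ball of radius $r\ge1$ contains at most $Cr$ of these sites. Elsewhere, $\rho=\ell^{-1}\Delta U(x/\ell)+O(\ell^{-2})$ inside the rupture and $\rho=0$ outside. Equation (7) then gives

$$\Big|\Phi-\ell^{-1}\Delta U(x/\ell)\mathbf 1_{\ell\Omega}\Big|\le C\Lambda^{-1}(1+d/\Lambda)^{-6}+C\Lambda\ell^{-2}\mathbf 1_{\ell\Omega}.\tag{11}$$

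Let $M_t(x)=\sup_{t'\le t}\Phi(x,t')_+$ be the running maximum. Because $\Delta U\le0$,

$$M_t\le C(1+d)^{-1}(1+d/\Lambda)^{-5}+C\Lambda\ell^{-2}\mathbf 1_{\ell\Omega}.\tag{12}$$

At most $C(\ell+j)$ sites have $j\le d<j+1$. Therefore

$$\sum_xM_t(x)\le C\ell\ln(1+\Lambda)\qquad(\Lambda\le\ell).\tag{13}$$

Now take the limit in part (b), and consider times $\tau t$ with $\tau$ in a compact subset of $(0,\infty)$. By the Fourier representation, $\varepsilon^{-1}\Lambda^4\Gamma(\Lambda y,\tau t)\to-\Delta\mathcal P_\tau(y)$, where $\mathcal P_\tau$ has Fourier transform $e^{-\tau|k|^z}$ on $\mathbb R^2$.

On the same scale, $\varepsilon D/\Lambda$ tends to a straight wedge of slope $|\nabla U(\zeta)|$. The Laplacian of this wedge is a line density of the same strength. Dominated convergence, justified by Eq. (7), gives

$$\Lambda\Phi(x,\tau t)\to|\nabla U(\zeta)|\,\tau^{-1/z}F(\xi\tau^{-1/z}),$$

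uniformly in $\tau$ and on either side of the rim. Equation (11) shows that small $\tau$ contribute negligibly to the maximum. Hence

$$d(x)M_t(x)\to|\nabla U(\zeta)|\,g(\xi).\tag{14}$$

## IV. MODEL IN THE PRESENCE OF SECONDARY TRIGGERING

After finitely many slips, $\sup_t|f_x-\sigma|$ is summable in $x$. By the Borel-Cantelli lemma, only finitely many sites can then break next, so the process is defined slip by slip. We first stop it after a fixed number of slips. No bound below depends on that number.

Consider a time window starting at $t_0\ge0$, and condition on the slips that precede it. Let $H(x,t)$ be the force due to the main shock and to those slips. For the window starting at zero, $H=\Phi$, and the slips at $t=0$ are included in the window.

Let $\pi_x$ be the probability that $x$ slips in the window, and let

$$Y_x=\sum_{\text{slips at }x\text{ in the window}}(1+s^2).$$

This quantity bounds both the number of slips and the sum of their absolute sizes.

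### A. Energy balance

For $0\le\gamma\le1/2$ define

$$X_\gamma(\theta,\delta)=\min_{f\ge\theta}\Big\{(f+\delta)(f-\sigma)-\gamma\big[1+(f+\delta)^2\big]\Big\}.$$

The expression in braces is bounded below for all real $f$. The variable $X_\gamma$ is bounded, and tends uniformly to $X_0$ as $\gamma\to0$. Explicitly,

$$X_0=(\theta+\delta)(\theta-\sigma)-\Big(\frac{\sigma-\delta}2-\theta\Big)_+^2.$$

For a new contact the first term has mean $1+\kappa^2/3-\sigma$. Since $(\sigma-\delta)/2\le(1-\delta)/2$, which is uniform in $[0,1]$, the subtracted square has mean at most

$$\frac1{2\kappa}\int_{1-\kappa}^1\frac{(1-\theta)^3}3\,d\theta=\frac{\kappa^3}{24}.$$

Thus $\mathbb EX_0\ge\kappa^2/3-\kappa^3/24>0$.

We fix $\gamma>0$ with $\mathbb EX_\gamma>0$ and put $\eta=\min(\gamma/8,\kappa/3)$. By Eq. (9), we can choose $q_0$ so that $|\Phi|\le\eta/2$.

Number the contacts at $x$ as $j=1,2,\dots$, starting with the one present at $t_0$. Put

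$$\psi_x=C+\sup_{n\ge1}\Big[-\sum_{j=2}^nX_\gamma(\theta_{x,j},\delta_{x,j})\Big],$$

where $C\ge0$ is such that the braces are always at least $-C$. The $\psi_x$ are nonnegative, independent and identically distributed. They do not involve the first contacts.

The walk $\sum X_\gamma$ has bounded steps and positive drift, so $\mathbb Ee^{\beta\psi}<\infty$ for some $\beta>0$. For a finite connected set $\mathcal A$ of sites, define

$$W(\mathcal A)=\sum_{y\in\mathcal A}\psi_y-b(|\mathcal A|-1).$$

At most $16^{n-1}$ connected sets of $n$ sites contain a given site. We can therefore fix $b$ so large that

$$\sum_{\mathcal A\ni x}e^{2|\mathcal A|}\,\mathbb Ee^{\beta W(\mathcal A)}\le C.\tag{15}$$

Let $a=\eta/\sum_x|x|w(x)$. Draw an arrow from $x$ to $y\ne x$ if $Y_y\ge a|x-y|/\varepsilon$. Let $\mathcal B(x)$ consist of $x$ and all the sites reached from it along arrows.

**Lemma 1.** *Let $\varepsilon\le\min(\gamma/8,a\gamma/4b)$. If $|H|\le\eta$ on $\mathcal B(x)$ throughout the window, there is a connected set $\mathcal A\supset\mathcal B(x)$ with $Y_x\le4W(\mathcal A)/\gamma$.*

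*Proof.* No arrow leaves $\mathcal B=\mathcal B(x)$. By Eq. (8) and the choice of $a$, slips outside $\mathcal B$ change the force at a site of $\mathcal B$ by at most $\eta$.

Let $\tilde v$ be the part of $v$ produced by the slips in $\mathcal B$ during the window, evolved by Eq. (2). The energy $\mathcal E=\frac12\langle\tilde v,K\tilde v\rangle$ starts at zero and is nonnegative. It does not increase between slips, since $K$ and $G$ are commuting nonnegative operators.

On $\mathcal B$ we have $|f-\sigma+K\tilde v|\le2\eta$. Also $K_{00}\le4\varepsilon$. A slip in $\mathcal B$ at force $f$ therefore changes the energy by

$$\Delta\mathcal E\le-s(f-\sigma)+2\eta|s|+2\varepsilon s^2\le-X_\gamma-\frac\gamma2(1+s^2).$$

Summing over these slips gives $\gamma S/2\le\sum_{y\in\mathcal B}\psi_y$, where $S=\sum_{y\in\mathcal B}Y_y$.

Choose a tree of arrows that spans $\mathcal B$, and replace each arrow by a shortest lattice path. The arrow ending at $y$ has length at most $\varepsilon Y_y/a$. We obtain a connected set $\mathcal A\supset\mathcal B$ with $b(|\mathcal A|-1)\le b\varepsilon S/a\le\gamma S/4$. Hence $W(\mathcal A)\ge\gamma S/4\ge\gamma Y_x/4$. ∎

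For the window starting at zero, Eq. (15) now gives, whatever the initial thresholds,

$$\mathbb Ee^{cY_x}\le C,\qquad\mathbb E\big[Y_x^2\,\mathbf 1\{y\in\mathcal B(x)\}\big]\le Ce^{-2|x-y|}.\tag{16}$$

Until the first slip in a fixed set $\mathcal A$, the dynamics does not use the variables that enter $W(\mathcal A)$. So $W(\mathcal A)$ is independent of the event that some site of $\mathcal A$ slips. That event has probability at most $\sum_{y\in\mathcal A}\pi_y$, and it occurs if $x\in\mathcal A$ and $Y_x>0$. Summing over $\mathcal A$, we find for any window

$$\mathbb E\big[Y_x\,\mathbf 1\{|H|\le\eta\text{ on }\mathcal B(x)\}\big]\le C\sum_ye^{-|x-y|}\pi_y.\tag{17}$$

### B. Triggering probability

**Lemma 2.** *Suppose that the first threshold $\theta_x$ is independent of all other variables and uniform on an interval $(\theta^-,\theta_+]$, with $\theta^-\ge1-\kappa$. If $H(x,\cdot)\le\nu$ in the window, where $0\le\nu\le\eta$, then*

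$$\pi_x\le\mathbb P(\theta_x\le\sigma+\nu)+C\varepsilon\,(w*\mathbb EY)(x).$$

*Proof.* Let $\varphi$ be the supremum of $f_x$ in the modified history in which $x$ never slips. It is independent of $\theta_x$, and $x$ can slip only if $\theta_x\le\varphi$. Put

$$\theta_*=\sigma+2\eta\le\theta_+-\eta,\qquad V=[\min(\varphi,\theta_*)-\sigma-\nu]_+.$$

Then $\mathbb P(\sigma+\nu<\theta_x\le\varphi\mid\varphi)\le V/\eta$. Indeed, if $\varphi\ge\theta_*$ then $V\ge\eta$. If $\varphi<\theta_*$, either the probability vanishes or the density of $\theta_x$ is at most $1/\eta$.

The event $\theta_x>\theta_*$ is independent of $V$ and has probability at least $\eta/2\kappa$. On this event the true and modified histories agree until $f_x$ exceeds $\theta_*$, so that $V\le\varepsilon(w*Y)(x)$. Therefore $\mathbb EV\le(2\kappa/\eta)\,\varepsilon\,(w*\mathbb EY)(x)$. ∎

Apply these results to the window $[0,t]$. Allow some sites, called seeds, to have arbitrary fixed initial thresholds, while the others satisfy the hypothesis of Lemma 2. Put $j_y=1$ at seeds, and $j_y=\mathbb P(\theta_y\le\sigma+M_t(y))$ elsewhere. Equation (17) and Lemma 2 give

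$$\mathbb EY\le Cw*j+C\varepsilon\,w*\mathbb EY.$$

The constants do not depend on $\varepsilon$, and $\mathbb EY$ is bounded by Eq. (16). Since $w*w\le Cw$, iteration converges for small $\varepsilon$, and

$$\mathbb EY\le Cw*j.\tag{18}$$

For our initial state $j=hM_t$, which is summable even for $t=\infty$, by Eqs. (10) and (13). The total number of slips is thus almost surely finite, and we can remove the stopping rule. For the elementary cluster, Eq. (18) gives $\mathbb EY_x\le Cw(x)$, so $\chi(m)<\infty$.

### C. Activity behind the front

We also need to know that earlier slips do not keep the rim active.

**Lemma 3.** *Let $2\le\Lambda(t)\le\ell$. Let $E$ be a finite set of sites, and $E'$ the set of sites within distance $r\ge1$ of it. The mean number of slips in $E$ after time $t$ is at most*

$$C\Big[\frac{|E'|}\Lambda+\frac{(|E'|\ell)^{1/2}\ln\Lambda}\Lambda+\frac{|E|}{r^2}\Big].$$

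*Proof.* For $t_0\in[t/2,t]$ put

$$I_y=\sum_{t_i\le t_0}|s_i|\sup_{t'\ge t_0}|\Gamma(y-x_i,t'-t_i)|.$$

By Eq. (8), $\sum_yI_y\le C\sum_{t_i\le t_0}|s_i|(1+t_0-t_i)^{-2/z}$. On averaging over $t_0$, the last factor is bounded by $C\Lambda^{-2}\ln\Lambda$. Equations (13) and (18) then show that, for some deterministic $t_0$,

$$\sum_y\mathbb EI_y\le C\ell\Lambda^{-2}\ln^2\Lambda.\tag{19}$$

Use the window $(t_0,\infty)$, in which $\bar H_y=\sup|H(y,\cdot)|\le C/\Lambda+I_y$. The list of slips up to $t_0$ tells us only that each threshold still in use exceeded certain known forces, among them $f_y(t_0)$. Given this list, these thresholds are therefore independent and uniform on intervals $(\theta_y^-,\theta_+]$, with $\theta_y^-\ge\sigma-\bar H_y$.

If $\bar H_y\le\eta$, it follows that $\mathbb P(\theta_y\le\sigma+\bar H_y)\le\bar H_y/\eta$, and we apply Lemma 2. Otherwise we use $\pi_y\le1$. In both cases, conditionally on the list,

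$$\pi_y\le\min(1,\bar H_y/\eta)+C\varepsilon\,(w*\mathbb EY)(y).$$

Equation (17) omits the histories in which $\mathcal B(x)$ contains a site with $\bar H_y>\eta$. Such a site has $I_y>\eta/2$. Both $Y_x$ and $\mathcal B(x)$ can only grow if the window is extended back to zero. By Eq. (16) and the Cauchy-Schwarz and Markov inequalities, the omitted part of the unconditional mean is at most

$$C\sum_ye^{-|x-y|}\min\big(1,(\mathbb EI_y)^{1/2}\big).$$

Averaging over the list and iterating as before, we recover Eq. (18) for this window, with

$$j_y=\min\big(1,\Lambda^{-1}+(\mathbb EI_y)^{1/2}\big).$$

Now sum over $x\in E$. For $y\in E'$ use Eq. (19) and the Cauchy-Schwarz inequality. For $y\notin E'$ use $j_y\le1$. ∎

## V. SPATIAL DISTRIBUTION OF AFTERSHOCKS

We prove part (b) by showing that each site broken directly by the main shock starts a copy of the elementary cluster. We stop the process at time $t$ and write $M=M_t$.

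By Eqs. (11) and (12), within distance $d(x)/4$ of $x$ we have

$$\sup_{t'\le t}|\Phi|\le C/\Lambda,\qquad w*M\le C/\Lambda.\tag{20}$$

These bounds are uniform for $d(x)/\Lambda$ in compact subsets of $(0,\infty)$.

*Reduction to one weak site.* Call $y$ weak if $\theta_y\le\sigma+M(y)$ initially. Sites are weak independently, with probabilities $hM(y)$. Condition on the set $\mathcal W$ of weak sites and treat them as seeds. Equation (18) gives

$$\mathbb E[n_x\mid\mathcal W]\le C\sum_{y\in\mathcal W}w(x-y)\le C.$$

Let $k$ be the number of weak sites within distance $r$ of $x$. Treating $k=0$ and $k\ge2$ separately,

$$\Big|\mathbb En_x-\sum_{|y-x|\le r}hM(y)\,\mathbb E[n_x\mid y\text{ weak}]\Big|=\big|\mathbb E[n_x(1-k)]\big|\le\frac C{r^2\Lambda}+\frac{Cr^4}{\Lambda^2}.\tag{21}$$

If the right side of Eq. (14) vanishes, this proves Eq. (5). Otherwise $M(y)$ is of order $1/\Lambda$, and it suffices to show that, for fixed $x-y$,

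$$\mathbb E[n_x\mid y\text{ weak}]\to\mathbb En^*_{x-y}.\tag{22}$$

Indeed, Eq. (5) then follows from Eqs. (14) and (21) on letting $r\to\infty$.

*Isolation.* Condition on $y$ being weak, and fix $r'>|x-y|$. Call a site *near* if its distance from $y$ is at most $r'$, and *far* if it exceeds $\Lambda^{1/4}$.

By Eqs. (18) and (20), $\mathbb EY_{y'}\le Cw(y'-y)+C/\Lambda$ for $|y'-y|\le c\Lambda$. Elsewhere $\mathbb EY_{y'}\le C$. So the mean number of slips at sites that are neither near nor far is at most $Cr'^{-2}+o(1)$. Also, for each near $x'$, the sum $\varepsilon\sum_{y'\text{ far}}w(x'-y')Y_{y'}$ has mean $O(\Lambda^{-3/2})$.

Except with probability $Cr'^{-2}+o(1)$, therefore, only near and far sites slip, and all these sums are below $\Lambda^{-5/4}$. We work on this event. Apart from their own slips, the near sites then feel a force that is $O(1/\Lambda)$ at all times.

Fix $T>0$. The gap $\theta_y-\sigma$ is uniform in $(0,M(y)]$. By Eqs. (11) and (14), with probability tending to one it lies between $M_0(y)+\Lambda^{-5/4}$ and $M_{t-T}(y)-\Lambda^{-5/4}$. With probability tending to one, all other near gaps exceed $\Lambda^{-1/2}$. Thus $y$ is the first near site to slip. It does so at a time in $(0,t-T]$ and at force $\sigma+O(1/\Lambda)$.

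*Near and far slips belong to different events.* By Eq. (16), we may assume $\sum_{\rm near}Y\le J$, at a cost in probability that vanishes as $J\to\infty$. The jumps of force caused by the other group then total at most $B=\Lambda^{-5/4}$ at a near site. At a far site $y'$ they total at most $B=C_{r'}Jw(y'-y)$.

For a given contact, run the history in which it never breaks, for as long as these jumps total at most $B$. The force levels swept by the jumps form a set of length at most $B$. This set, and the creation of the contact, are independent of its threshold.

If an event contains both groups, the first contact to break in the group without the epicenter must have its threshold in this set. Threshold densities are bounded, except for the first one at $y$, which is $O(\Lambda)$. The mean number of contacts created at a site is bounded, by Eq. (16). A mixed event therefore has probability at most

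$$C_{r'}\Big[\Lambda^{-1/4}+J\sum_{|y'|>\Lambda^{1/4}}w(y')\Big]\to0.$$

*Comparison with the elementary cluster.* Construct the elementary cluster around $y$ with the same random variables, apart from the first threshold of $y$. It has finitely many slips. They are all near, except with probability $Cr'^{-2}$. They all occur before time $T$, except with a probability that vanishes as $T\to\infty$.

For each contact other than the first one at $y$, consider its force in the history in which it never breaks. This force is piecewise analytic in time. Its critical values, its values just before and after each slip, and its limit $\sigma$ form a countable set independent of the threshold. Almost surely the threshold avoids this set.

Consequently every later event starts with a single transversal crossing. All other comparisons between near forces and thresholds hold with a positive margin, including those as $t\to\infty$. Also no event has moment exactly $m$, since each $\delta$ has a density.

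The kernel $\Gamma$ is uniformly continuous in time. By induction over the slips, a sufficiently small perturbation of the near forces preserves their order and their grouping into events. It changes their times and sizes arbitrarily little, and creates no further near slip.

Measuring time from the first slip of $y$, we conclude that $n_x=n^*_{x-y}$ except with probability $Cr'^{-2}+o(1)$, on letting $J,T\to\infty$. Now let $r'\to\infty$. Uniform integrability, given by Eq. (16), yields Eq. (22). This proves part (b). ∎

## VI. OMORI BEHAVIOR

To prove part (a), fix a small $\alpha>0$ and divide the fault into three regions.

In the inner region $d\le\alpha\Lambda$, apply Lemma 3 with $r=\alpha\Lambda$. Here $|E'|\le C\alpha\ell\Lambda$, so the mean number of events after $t$ is at most $C\alpha\ell+o(\ell)$.

In the outer region $d>\Lambda/\alpha$, Eqs. (12), (13) and (18) bound the mean number of events up to $\lambda t$ by

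$$C\sum_{d(y)>\Lambda/2\alpha}M_{\lambda t}(y)+C\Lambda^{-2}\sum_yM_{\lambda t}(y)\le C\alpha^5\ell+o(\ell).$$

In the middle region, $\Lambda\,\mathbb En_x(\lambda t)$ is uniformly bounded, and Eq. (5) applies at both $t$ and $\lambda t$. On each side of the rim, the area element is $(1+o(1))\,\ell\Lambda\,d\zeta\,d\xi$, where $d\zeta$ is arc length. By dominated convergence and Eq. (3), the contribution of this region to $\mathbb EN(t,\lambda t]/Q$ tends to

$$2h\chi(m)\int_\alpha^{1/\alpha}\big[g(\xi\lambda^{-1/z})-g(\xi)\big]\frac{d\xi}\xi.$$

As $\alpha\to0$, this Frullani integral tends to $[g(0)-g(\infty)]\ln\lambda^{1/z}=(\mu/z)\ln\lambda$. This proves Eq. (4).

For part (c), note that Eq. (4) holds along every admissible sequence. Given any tolerance, it therefore holds with $\lambda=2$ for all $t_1\le t\le c_1\ell^z$, with suitable $t_1$ and $c_1$. Events before $t_1$ contribute $O(\ell)$, by Eqs. (13) and (18). Adding the dyadic windows gives the first statement.

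For the second statement, it remains to bound the events after $c_1\ell^z$. In the region $|x|\le2C_1\ell$ their mean number is $O(\ell)$, by Lemma 3 with $r=\ell$. Outside this region it is $O(\ell)$ by Eqs. (10), (13) and (18). Both are negligible compared with $Q\ln\ell$. ∎

The exponent $z$ controls the migration of the front, $d\sim t^{1/z}$, and the amplitude $A$, but not $p$. Secondary triggering enters only through the factor $\chi(m)$.

The ratio of the mean number of events above moment $m$ to the mean number of all events tends to $\chi(m)/\chi(-\infty)$, in every window and for every admissible main shock. Such a separation of time and magnitude is an assumption in the ETAS model [15]. Here it follows from the dynamics.

There is no conflict with the larger exponents of Ref. [8]. Those describe the roughness of the slip inside the rupture, which our main shock lacks. The $1/t$ law comes from the net load on the rim.

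## VII. CONCLUSIONS

We have shown that linear structural relaxation suffices to produce Omori's law with $p=1$ exactly, in a two-dimensional spring-block model with all interactions retained. For the relaxation law of Jagla and Kolton, the mean rate is $\mu h\chi(m)Q/2t$ for $1\ll t\ll\ell^4$. The aftershock density falls as $1/d$ from the rim, behind a front that advances as $t^{1/4}$.

The theorem concerns mean counts after a prescribed main shock with a small rim load, on a relaxed fault at constant stress. It requires weak coupling, and we have not shown that $\varepsilon_0$ reaches the value $0.1$ simulated in Ref. [5]. It does not cover the driven stationary state, so it gives neither the Gutenberg-Richter exponent nor the velocity weakening reported there.
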